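\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{oftp}{Organization of this paper}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bK}{\mathbf{K}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\tr}{tr}

\title[Multinorm one tori]{The rationality problem for multinorm one tori via Brauer quotients}
\author{Claude}
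\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasegawa, Kanai and Oki classified the stably rational and the retract rational multinorm one tori with nilpotent splitting group. We give a short proof of their theorem. For a $p$-group, we apply the Brauer quotient at one well-chosen subgroup to a resolution of the cocharacter lattice. The Krull--Schmidt theorem shows that this subgroup has index at most $2$ in its normalizer, and the two possible indices give the cyclic and the dihedral case. The proof needs no induction on the group, no computation for small groups, and no earlier classification of norm one tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field. A variety over $k$ is \emph{stably rational} if its product with some projective space is rational. It is \emph{retract rational} if its identity map factors, as a rational map, through a projective space. The first property implies the second. We consider them for the \emph{multinorm one torus}
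\begin{equation*}
T_{\bK/k}:=\Ker(\N_{\bK/k}\colon \Res_{\bK/k}\G_{m}\rightarrow \G_{m})
\end{equation*}
of a finite \'etale algebra $\bK=\prod_{i=1}^{r}K_{i}$. Here $r\geq 1$, and the $K_{i}$ are finite extensions of $k$ inside a fixed separable closure. The \emph{splitting field} of $\bK$ is the Galois closure of $K_{1}\cdots K_{r}$ over $k$.

Suppose that the splitting field has nilpotent Galois group. For $r=1$, both properties were decided by Endo--Miyata \cite{EM75} when $K_{1}/k$ is Galois, and by Endo \cite{End11} when it is not. Endo \cite{End01} also settled products of cyclic extensions of a fixed prime degree. The general answer is due to Hasegawa--Kanai--Oki \cite{HKO25}, whose sequel \cite{HKO26} builds on it to decide retract rationality for all multinorm one tori. The purpose of this paper is to give a simpler proof of that answer.

\subsection{Main theorems}

Write $C_{m}$ for the cyclic group of order $m$, and put
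\begin{equation*}
D_{n}:=\langle \sigma,\tau \mid \sigma^{n}=\tau^{2}=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle \qquad (n\geq 2).
\end{equation*}
An algebra $\bK=\prod_{i=1}^{r}K_{i}$ with splitting field $L$ will be called
\begin{itemize}
\item \emph{of cyclic type} if $r=1$ and $L/k$ is cyclic;
\item \emph{of dihedral type} if $r=2$ and some isomorphism $\Gal(L/k)\cong C_{m}\times D_{2^{\nu}}$, with $m$ odd and $\nu\geq 1$, carries $\Gal(L/K_{1})$ to $\langle \sigma^{2m_{1}}\tau\rangle$ and $\Gal(L/K_{2})$ to $\langle \sigma^{2m_{2}+1}\tau\rangle$, where $m_{1},m_{2}\in \Z$.
\end{itemize}

\begin{thm}[{\cite[Theorems 1.2, 1.3]{HKO25}}]\label{mth1}
Suppose that the splitting field of $\bK=\prod_{i=1}^{r}K_{i}$ has degree a power of a prime $p$. For all $i\neq j$, assume that $K_{j}$ does not contain $K_{i}$, and, if $p=2$, that it contains no conjugate of $K_{i}$. Then these conditions are equivalent:
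\begin{enumerate}
\item $T_{\bK/k}$ is stably rational;
\item $T_{\bK/k}$ is retract rational;
\item $\bK$ is of cyclic type, or $p=2$ and $\bK$ is of dihedral type with $m=1$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{HKO25}}]\label{mth2}
Suppose that the splitting field $L$ of $\bK$ has nilpotent Galois group over $k$. Then these conditions are equivalent:
\begin{enumerate}
\item $T_{\bK/k}$ is stably rational;
\item $T_{\bK/k}$ is retract rational;
\item $T_{\bK/k}\times S\cong T_{\bK'/k}\times S'$ for some quasi-trivial $k$-tori $S$, $S'$ and some algebra $\bK'$ of cyclic or dihedral type whose factors lie in $L$.
\end{enumerate}
\end{thm}

\begin{rem}
The proof shows that one can take $S=\Res_{\bK'/k}\G_{m}$ and $S'=\Res_{\bK/k}\G_{m}$.
\end{rem}

The proof in \cite{HKO25} has two long parts. The first is (ii) $\Rightarrow$ (iii) for $p$-groups. It is a series of inductions, resting on the theorems of \cite{EM75}, \cite{End01} and \cite{End11}, on the classification of $2$-groups of maximal class, and on a case-by-case study of the groups of order $8$. We replace it by one argument for all $p$. Retract rationality presents the $p$-adic cocharacter lattice as the cokernel of an injection $\iota$ of permutation modules. For a subgroup $H$, the Brauer quotient of $\iota$ is a map $\iota_{H}$ of permutation modules over $\F_{p}[W]$, where $W=N_{G}(H)/H$. For a suitable $H$, this map is onto, and its kernel is the socle of a free summand of rank one. Hence $\#W-1$ is zero or a power of $p$, so that $\#W\leq 2$. The classification follows quickly from this.

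The second long part is the passage to nilpotent groups. In \cite{HKO25} it uses lattices with weight functions, and an inductively constructed resolution for $C_{m}\times D_{2^{\nu}}$. Here each of these is replaced by an application of the argument behind Schanuel's lemma.

Several ingredients are borrowed. Passing to $p$-adic permutation modules and counting ranks modulo $p$ is the method of \cite[\S 6.2]{HKO25}, which follows \cite{End01} and \cite[Lemma 2.2]{End11}. The Brauer quotient is a standard tool in modular representation theory; see Brou\'e \cite{Bro85}. Proposition \ref{prop:same} unifies reductions found in \cite[Proposition 1.3]{End11}, \cite[\S\S 3, 8]{HKO25} and \cite[\S 4]{HKO26}. The rationality assertion in Proposition \ref{prop:prod} is a special case of a theorem of Florence--Hoshi--Yamasaki \cite{FHY26}. The resolution for $D_{n}$ in Proposition \ref{prop:stab} is that of \cite[Theorem 6.1]{HKO25}, described through a polygon. All three propositions are proved below. Apart from textbook algebra and the dictionary between tori and lattices, we quote only the classical criterion of Proposition \ref{prop:crit}.

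\begin{oftp}
Section \ref{sect:basic} recalls that criterion. Section \ref{sect:mult} gives two isomorphisms of lattices and the stably rational examples. Section \ref{sect:pgrp} collects standard facts on modules over $p$-groups. Section \ref{sect:pf1} is the core of the paper, and proves Theorem \ref{mth1}. Theorem \ref{mth2} is deduced in Section \ref{sect:pf2}.
\end{oftp}

\begin{nota}
Let $G$ be a finite group and $H$ a subgroup. All $G$-sets are finite.
\begin{itemize}
\item For a $G$-set $X$, we write $X^{H}$ for the set of $H$-fixed points, and $Hx$ and $H_{x}$ for the orbit and the stabilizer of $x\in X$.
\item For $O\subset X$, put $[O]:=\sum_{x\in O}x\in \Z[X]$. The augmentation $\varepsilon\colon \Z[X]\rightarrow \Z$ sends each $x\in X$ to $1$.
\item The invariants and the coinvariants of a module $V$ are $V^{H}$ and $V_{H}$.
\end{itemize}
\end{nota}

\section{Basic facts on tori and lattices}\label{sect:basic}

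A $G$-lattice is \emph{permutation} if it is isomorphic to $\Z[X]$ for a $G$-set $X$, and \emph{invertible} if it is a direct summand of a permutation lattice. By Shapiro's lemma, $H^{1}(H,\Z[X])=H^{1}(H,\Z_{p}[X])=0$ for every subgroup $H$.

Let $L/k$ be a finite Galois extension with group $G$. Taking the cocharacter lattice $X_{*}(T)$ is an equivalence from $k$-tori split by $L$ to $G$-lattices. Permutation lattices correspond to the \emph{quasi-trivial} tori $\Res_{\bK/k}\G_{m}$, which are rational. The next criterion is usually stated in the dual form, for character lattices.

\begin{prop}[{\cite[Theorem 1.6]{EM73}, \cite[Theorem 3.14]{Sal84}; see \cite[\S 9.5]{Lor05}}]\label{prop:crit}
A $k$-torus $T$ split by $L$ is stably (resp.~retract) rational if and only if there is an exact sequence of $G$-lattices
\begin{equation*}
0\rightarrow U\rightarrow R\rightarrow X_{*}(T)\rightarrow 0
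\end{equation*}
in which $R$ is permutation and $U$ is permutation (resp.~invertible).
\end{prop}

\section{Multinorm one tori and their cocharacter groups}\label{sect:mult}

For a non-empty $G$-set $X$, put
\begin{equation*}
I_{X}:=\Ker(\varepsilon\colon \Z[X]\rightarrow \Z).
\end{equation*}
When $G=\Gal(L/k)$, let $T_{X}$ be the torus with cocharacter lattice $I_{X}$. An algebra $\bK=\prod_{i}K_{i}$ with $K_{i}\subset L$ corresponds to the $G$-set $X=\coprod_{i}G/\Gal(L/K_{i})$. The norm induces $\varepsilon$ on cocharacters, so that $T_{\bK/k}\cong T_{X}$.

\subsection{Two isomorphisms}

\begin{lem}\label{lem:scha}
Let $f\colon V\rightarrow \Z$ and $f'\colon V'\rightarrow \Z$ be homomorphisms of $G$-lattices, each of which factors through the other. Then $\Ker(f)\oplus V'\cong \Ker(f')\oplus V$.
\end{lem}

\begin{proof}
Write $f'=f\circ\alpha$. The map $(v,v')\mapsto (v-\alpha(v'),v')$ identifies the fibre product $\{(v,v')\mid f(v)=f'(v')\}$ with $\Ker(f)\oplus V'$. By symmetry, the fibre product is also isomorphic to $\Ker(f')\oplus V$.
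\end{proof}

\begin{prop}\label{prop:same}
Let $X$ and $X'$ be non-empty $G$-sets. Assume that a subgroup of prime power order fixes a point of $X$ if and only if it fixes a point of $X'$. Then
\begin{equation*}
I_{X}\oplus \Z[X']\cong I_{X'}\oplus \Z[X].
\end{equation*}
\end{prop}

\begin{proof}
Let $x'\in X'$ and $H:=G_{x'}$. For each prime $p$, a Sylow $p$-subgroup of $H$ fixes a point of $X$, and the $H$-orbit of that point has size prime to $p$. The sizes of the $H$-orbits in $X$ thus have greatest common divisor $1$, so some $v\in \Z[X]^{H}$ has $\varepsilon(v)=1$. Send $gx'$ to $gv$. Doing this on each orbit of $X'$, we factor the augmentation of $\Z[X']$ through that of $\Z[X]$. The hypothesis is symmetric, so Lemma \ref{lem:scha} applies.
\end{proof}

\begin{prop}\label{prop:prod}
Let $X$ and $Y$ be non-empty $G$-sets of coprime sizes. Then
\begin{equation*}
I_{X\times Y}\oplus \Z[X]\oplus \Z[Y]\cong I_{X}\oplus I_{Y}\oplus \Z\oplus \Z[X\times Y].
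\end{equation*}
In particular, if $G=\Gal(L/k)$ and $T_{X}$, $T_{Y}$ are stably rational, then so is $T_{X\times Y}$.
\end{prop}

\begin{proof}
Put $m:=\#X$ and $n:=\#Y$, and choose $a,b\in\Z$ with $an+bm=1$. Let $f$ be the augmentation of $\Z[X\times Y]$, and let
\begin{equation*}
f'\colon \Z[X]\oplus \Z[Y]\rightarrow \Z;\quad (v,w)\mapsto n\varepsilon(v)+m\varepsilon(w).
\end{equation*}
Then $f$ factors through $f'$ by $(x,y)\mapsto (ax,by)$, and $f'$ factors through $f$ by $x\mapsto [\{x\}\times Y]$, $y\mapsto [X\times \{y\}]$. Moreover, $f'(v,w)=0$ exactly when $(\varepsilon(v),\varepsilon(w))\in \Z(m,-n)$. Hence $\Ker(f')=I_{X}\oplus I_{Y}\oplus \Z([X],-[Y])$, and Lemma \ref{lem:scha} gives the isomorphism. The last assertion follows because quasi-trivial tori are rational.
\end{proof}

\subsection{Stably rational tori}

Let $C_{m}$ act on itself by translation, and define a $D_{n}$-set of size $2n$ by
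\begin{equation*}
\Pi_{n}:=D_{n}/\langle \tau\rangle \sqcup D_{n}/\langle \sigma\tau\rangle.
\end{equation*}
The stabilizers on its two orbits are the groups $\langle \sigma^{2j}\tau\rangle$ and $\langle \sigma^{2j+1}\tau\rangle$, and the action is faithful. The automorphism $\sigma\mapsto \sigma$, $\tau\mapsto \sigma\tau$ exchanges these two families. So the algebras of cyclic type are those given by the $C_{m}$-sets $C_{m}$. The algebras of dihedral type are those given by the $(C_{m}\times D_{2^{\nu}})$-sets $C_{m}\times \Pi_{2^{\nu}}$ with $m$ odd.

\begin{prop}\label{prop:stab}
If $\bK$ is of cyclic or dihedral type, then $T_{\bK/k}$ is stably rational.
\end{prop}

\begin{proof}
By Proposition \ref{prop:prod}, it is enough to find sequences as in Proposition \ref{prop:crit}, with $U$ permutation, for $I_{C_{m}}$ and $I_{\Pi_{n}}$. If $\rho$ generates $C_{m}$, we have
\begin{equation*}
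0\rightarrow \Z\rightarrow \Z[C_{m}]\xrightarrow{\rho-1} I_{C_{m}}\rightarrow 0.
\end{equation*}
Next, join the points $g\langle\tau\rangle$ and $g\langle\sigma\tau\rangle$ of $\Pi_{n}$ by an edge, for each $g\in D_{n}$. This graph is connected and each vertex has degree $2$, so it is a $2n$-gon. Its boundary map $\Z[D_{n}]\rightarrow I_{\Pi_{n}}$, $g\mapsto g\langle\tau\rangle-g\langle\sigma\tau\rangle$, is therefore onto, with kernel generated by the cycle $c:=\sum_{i=0}^{n-1}(\sigma^{i}-\sigma^{i}\tau)$. Put $U:=\Z[D_{n}/\langle\sigma\rangle]$ and $c':=\langle\sigma\rangle-\tau\langle\sigma\rangle\in U$. Both $c$ and $c'$ are fixed by $\sigma$ and negated by $\tau$. The pushout $R:=(\Z[D_{n}]\oplus U)/\Z(c,-c')$ fits into exact sequences
\begin{equation*}
0\rightarrow U\rightarrow R\rightarrow I_{\Pi_{n}}\rightarrow 0,\qquad
0\rightarrow \Z[D_{n}]\rightarrow R\rightarrow \Z\rightarrow 0.
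\end{equation*}
The second splits because $H^{1}(D_{n},\Z[D_{n}])=0$. Thus $R$ is permutation.
\end{proof}

\section{Permutation modules over $p$-groups}\label{sect:pgrp}

Let $G$ be a $p$-group, and let $\Lambda$ be $\Z_{p}$ or $\F_{p}$. The ring $\Lambda[G]$ is local, and its finitely generated modules satisfy the Krull--Schmidt theorem (\cite[\S\S 5--6]{CR81}). A non-zero cyclic module over a local ring is indecomposable. This applies to the modules $\Lambda[G/H]$, and gives the following.

\begin{lem}\label{lem:krul}
Every direct summand of a permutation $\Lambda[G]$-module is a permutation module. If the summand is non-zero and cyclic, then its rank is a power of $p$.
\end{lem}

Let $V$ be a $\Z_{p}[G]$-module, and $H\neq\{1\}$ a subgroup of $G$. The \emph{Brauer quotient} of $V$ at $H$ is
\begin{equation*}
V(H):=V^{H}\Big/\sum_{Q}\tr_{Q}(V^{Q}),\qquad \tr_{Q}(v):=\sum_{h\in H/Q}hv,
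\end{equation*}
where $Q$ runs over the subgroups of index $p$ in $H$. It is functorial in $V$, and $N_{G}(H)/H$ acts on it. If $V=\Z_{p}[Y]$ and $y\in Y$, then
\begin{equation}\label{eq:tran}
\tr_{Q}[Qy]=
\begin{cases}
[Hy]&\text{if }H_{y}\subset Q;\\
p[Hy]&\text{otherwise.}
\end{cases}
\end{equation}
Every proper subgroup of $H$ lies in some $Q$. Therefore
\begin{equation*}
\Z_{p}[Y](H)=\F_{p}[Y^{H}],
\end{equation*}
and the class of an invariant element is given by its coefficients on $Y^{H}$, taken modulo $p$.

\section{Proof of Theorem \ref{mth1}}\label{sect:pf1}

Both main theorems will follow from a statement about lattices.

\begin{thm}\label{thm:core}
Let $G$ be a $p$-group, and $X$ a non-empty $G$-set. Assume that $I_{X}$ is the quotient of a permutation lattice by an invertible sublattice. Then there exist a $G$-subset $X_{0}\subset X$, and a normal subgroup $N$ of $G$ acting trivially on $X_{0}$, such that every stabilizer $G_{x}$ with $x\in X$ fixes a point of $X_{0}$, and one of the following holds:
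\begin{itemize}
\item[(a)] $(G/N,X_{0})\cong (C_{d},C_{d})$ for some $d\geq 1$;
\item[(b)] $p=2$ and $(G/N,X_{0})\cong (D_{d},\Pi_{d})$ for some $d=2^{\nu}\geq 2$.
\end{itemize}
\end{thm}

For a subgroup $H$ of $G$, let $d(H)$ be the least size of an $H$-orbit in $X$. It divides the size of every $H$-orbit, and it does not decrease when $H$ is enlarged. Put $d:=d(G)$. If $d=1$, take $N=G$ and let $X_{0}$ be a fixed point. So assume $d>1$, and put $e:=d/p$.

Let $M:=I_{X}\otimes \Z_{p}$. By the hypothesis and Lemma \ref{lem:krul}, there is an exact sequence
\begin{equation}\label{eq:reso}
0\rightarrow U\xrightarrow{\iota} R\xrightarrow{\pi} M\rightarrow 0,\qquad U=\Z_{p}[Y],\quad R=\Z_{p}[Z],
\end{equation}
for some $G$-sets $Y$ and $Z$. For $H\neq\{1\}$, it induces a map of Brauer quotients
\begin{equation*}
\iota_{H}\colon \F_{p}[Y^{H}]\rightarrow \F_{p}[Z^{H}].
\end{equation*}
This map is \emph{never bijective}, because
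\begin{equation}\label{eq:rank}
\#Z^{H}-\#Y^{H}\equiv \#Z-\#Y=\#X-1\equiv -1 \pmod{p}.
\end{equation}

\subsection{First step: The kernel and the cokernel of $\iota_{H}$}

Let $A(H)$ be the quotient of $H^{\mathrm{ab}}$ by the images of all $H_{x}$ with $x\in X$. We write it additively. Since $\#A(H)\leq d(H)\leq d$, we have
\begin{equation}\label{eq:cycl}
eA(H)\neq 0\quad \Longrightarrow\quad A(H)\cong C_{d}\ \text{ and }\ d(H)=d.
\end{equation}

\begin{lem}\label{lem:exis}
Some subgroup $H$ of $G$ satisfies $eA(H)\neq 0$.
\end{lem}

\begin{proof}
The sequence $0\rightarrow M\rightarrow \Z_{p}[X]\rightarrow \Z_{p}\rightarrow 0$ gives $H^{1}(G,M)\cong \Z/d\Z$, and also
\begin{equation*}
\Ext^{1}_{\Z_{p}[H]}(M,\Z_{p})\cong \Ker\Big(H^{2}(H,\Z_{p})\rightarrow \prod_{x\in X}H^{2}(H_{x},\Z_{p})\Big)\cong \Hom(A(H),\Q_{p}/\Z_{p}).
\end{equation*}
Suppose that $e$ kills every $A(H)$. By Shapiro's lemma, it kills $\Ext^{1}_{\Z_{p}[G]}(M,U)$, and in particular the class of \eqref{eq:reso}. So multiplication by $e$ on $M$ factors through $R$. As $H^{1}(G,R)=0$, it follows that $e$ kills $\Z/d\Z$, which is false.
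\end{proof}

\begin{lem}\label{lem:kern}
If $d(H)=d$, then $\Ker(\iota_{H})$ embeds in $eA(H)$.
\end{lem}

\begin{proof}
Choose representatives $x_{i}$ of the $H$-orbits in $X$, and define a linear map
\begin{equation*}
\theta\colon \Z_{p}[X]\rightarrow A(H);\quad hx_{i}\mapsto \overline{h}.
\end{equation*}
Then $\theta(hx)=\overline{h}+\theta(x)$ for $h\in H$ and $x\in X$, so $\theta$ induces a map $M_{H}\rightarrow A(H)$. The homology sequence
\begin{equation*}
\bigoplus_{i}H_{x_{i}}^{\mathrm{ab}}\rightarrow H^{\mathrm{ab}}\rightarrow M_{H}\rightarrow \Z_{p}[H\backslash X]
\end{equation*}
identifies $A(H)$ with the torsion subgroup of $M_{H}$, by $\overline{h}\mapsto hx_{1}-x_{1}$. Hence $\theta$ is injective on this torsion subgroup.

We claim that
\begin{equation}\label{eq:thet}
\theta(M^{Q})\subset eA(H)\quad\text{for every subgroup $Q$ of index $p$ in $H$.}
\end{equation}
Let $B$ be the image of $Q$ in $A(H)$, and $b$ the sum of the elements of $B$. The map $\theta$ sends a $Q$-orbit $O=Qx$ onto the coset $\theta(x)+B$, with fibres of equal size. Also $e$ divides $\#O$, because $d$ divides $\#Hx$. Thus
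\begin{equation*}
\theta([O])=\#O\cdot\theta(x)+\frac{\#O}{\#B}\,b\equiv \frac{\#O}{\#B}\,b \pmod{eA(H)}.
\end{equation*}
An element of $M^{Q}$ has the form $\sum_{O}c_{O}[O]$ with $\sum_{O}c_{O}\#O=0$, so \eqref{eq:thet} follows.

Now $U_{H}$ and $R_{H}$ are torsion-free, and $H_{1}(H,M)$ is finite. Hence the sequence $0\rightarrow U_{H}\rightarrow R_{H}\rightarrow M_{H}\rightarrow 0$ is exact, and the snake lemma for multiplication by $p$ gives an injection
\begin{equation*}
\delta\colon \{v\in M_{H}\mid pv=0\}\rightarrow U_{H}/pU_{H}=\F_{p}[H\backslash Y].
\end{equation*}
Regard $\F_{p}[Y^{H}]$ as a subspace of $\F_{p}[H\backslash Y]$. Let $s\in \Ker(\iota_{H})$, and lift it to $u\in \Z_{p}[Y^{H}]$. Then $\iota(u)=\sum_{Q}\tr_{Q}(r_{Q})$ with $r_{Q}\in R^{Q}$, so $\iota(u)=p\sum_{Q}r_{Q}$ in $R_{H}$. This says that $s=\delta(v)$, where $v$ is the class of $\sum_{Q}\pi(r_{Q})$. By \eqref{eq:thet}, $\theta(v)\in eA(H)$. Therefore $\theta\circ\delta^{-1}$ is the required embedding.
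\end{proof}

\begin{lem}\label{lem:coke}
If $d(H)=d$ and $\iota_{H}$ is not surjective, then $H=\langle H_{x},H_{x'}\rangle$ for some $x,x'\in X$ with $\#Hx=\#Hx'=d$.
\end{lem}

\begin{proof}
Suppose that there is no such pair. We first show that $M(H)=0$. Fix $x'\in X$ with $\#Hx'=d$. Then $M^{H}$ is spanned by the elements
\begin{equation*}
v_{x}:=[Hx]-\frac{\#Hx}{d}[Hx']\qquad (x\in X).
\end{equation*}
Given $x$, choose a subgroup $Q$ of index $p$ in $H$ that contains $H_{x}$. If $\#Hx=d$, choose it to contain $H_{x'}$ as well, as our supposition allows. In that case $\#Qx'=e=\#Qx$, and otherwise $\#Qx'\leq d\leq \#Qx$. So $\#Qx'$ always divides $\#Qx$, and
\begin{equation*}
w:=[Qx]-\frac{\#Qx}{\#Qx'}[Qx']
\end{equation*}
lies in $M^{Q}$. By \eqref{eq:tran}, $\tr_{Q}(w)-v_{x}$ is a multiple of $[Hx']$. It has augmentation zero, so it vanishes. Hence $M(H)=0$.

Each map $R^{Q}\rightarrow M^{Q}$ is onto, since $H^{1}(Q,U)=0$. So for any $r\in R^{H}$ there are $r_{Q}\in R^{Q}$ with $\pi(r)=\sum_{Q}\tr_{Q}(\pi(r_{Q}))$. Then $r-\sum_{Q}\tr_{Q}(r_{Q})\in \iota(U^{H})$. This shows that $\iota_{H}$ is surjective.
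\end{proof}

\subsection{Second step: A subgroup of index at most $2$ in its normalizer}

By Lemma \ref{lem:exis}, we can fix a subgroup $H$ that is \emph{maximal} subject to $eA(H)\neq 0$. Put
\begin{equation*}
N:=\Ker(H\rightarrow A(H)),\qquad P:=N_{G}(H),\qquad W:=P/H.
\end{equation*}
By \eqref{eq:cycl}, $H/N\cong C_{d}$, and $d(E)=d$ for every subgroup $E\supset H$. By its definition, $N$ is normal in $P$ and contains $H_{x}$ for every $x\in X$. The first step gives two facts.
\begin{itemize}
\item[(1)] \emph{If $E\supsetneq H$, then $\iota_{E}$ is injective.} This follows from Lemma \ref{lem:kern} and the maximality of $H$.
\item[(2)] \emph{The map $\iota_{H}$ is surjective, and its kernel is a line $\F_{p}s$.} It is surjective by Lemma \ref{lem:coke}, since all $H_{x}$ lie in $N\neq H$. Its kernel is then non-zero by \eqref{eq:rank}, and has order at most $p$ by Lemma \ref{lem:kern}.
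\end{itemize}

\begin{prop}\label{prop:weyl}
We have $\#W\leq 2$.
\end{prop}

\begin{proof}
The $p$-group $W$ preserves the line $\F_{p}s$, so it fixes $s$. Let $u\in \Z_{p}[Y^{H}]$ be the lift of $s$ with coefficients in $\{0,\ldots,p-1\}$. It is fixed by $P$. Suppose $H\subsetneq E\subset P$. The coefficients of $\iota(u)$ on $Z^{E}\subset Z^{H}$ are divisible by $p$, so $\iota_{E}$ kills the class of $u$ in $\F_{p}[Y^{E}]$. By (1), this class is zero; that is, the support of $s$ does not meet $Y^{E}$. Consequently, $W$ acts freely on the support of $s$.

Write $s=\sum_{w\in W}wt$, where $t$ is the part of $s$ on a set of representatives for the $W$-orbits in its support. Let $y$ be one of these representatives. The projection to $\F_{p}[Wy]$ maps $\F_{p}[W]t$ isomorphically onto $\F_{p}[Wy]\cong\F_{p}[W]$. So $\F_{p}[W]t$ has dimension $\#W$, and
\begin{equation*}
\F_{p}[Y^{H}]=\F_{p}[W]t\oplus \F_{p}[Y^{H}\setminus Wy].
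\end{equation*}
By (2), the cyclic module $\F_{p}[W]t/\F_{p}s$ is a direct summand of the permutation module $\F_{p}[Z^{H}]$. By Lemma \ref{lem:krul}, its dimension $\#W-1$ is zero or a power of $p$. Since $\#W$ is itself a power of $p$, we get $\#W\leq 2$.
\end{proof}

\subsection{Final step: The cyclic case and the dihedral case}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Recall that no proper subgroup of a $p$-group is its own normalizer.

\textbf{Case 1.~$\#W=1$.}
Then $H=G$. Let $X_{0}$ be an orbit of size $d$. All stabilizers lie in $N$, which has index $d$. So $X_{0}\cong G/N$, every stabilizer acts trivially on $X_{0}$, and (a) holds.

\textbf{Case 2.~$\#W=2$.}
Then $p=2$. By (1) and \eqref{eq:rank}, $\iota_{P}$ is not surjective. Lemma \ref{lem:coke} gives points $x_{1},x_{2}\in X$ whose stabilizers $P_{1},P_{2}$ in $P$ have index $d$ and generate $P$. The group $P_{i}$ has order $2\cdot\#N$, and its subgroup $P_{i}\cap H$ has index at most $2$ and lies in $N$. Hence $P_{i}\cap H=N$, and $P_{i}/N$ is generated by an involution $a_{i}\notin H/N$. The group $P/N$ has order $2d$ and is generated by $a_{1}$ and $a_{2}$. So $P/N=D_{d}$, with $\tau=a_{1}$, $\sigma\tau=a_{2}$ and $H/N=\langle\sigma\rangle$.

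Every element of $D_{d}\setminus\langle\sigma\rangle$ is conjugate to $\tau$ or to $\sigma\tau$. So every element of $N\cup (P\setminus H)$ lies in a conjugate of $P_{1}$ or $P_{2}$, and fixes a point of $X$. The elements of $P$ with no fixed point in $X$ are therefore exactly those of $H\setminus N$. This set generates $H$, and it is stable under conjugation by $N_{G}(P)$. Thus $N_{G}(P)\subset N_{G}(H)=P$, which forces $P=G$.

Put $X_{0}:=Gx_{1}\cup Gx_{2}$. As $d$ is even, $\tau$ and $\sigma\tau$ are not conjugate, so the two orbits are distinct and $X_{0}\cong \Pi_{d}$. Finally, let $x\in X$. Since $G_{x}\cap H\subset N$, the image of $G_{x}$ in $D_{d}$ is trivial or is generated by one element outside $\langle\sigma\rangle$. In both cases $G_{x}$ fixes a point of $X_{0}$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
By Proposition \ref{prop:stab}, only (ii) $\Rightarrow$ (iii) needs proof. Let $G$ be the Galois group of the splitting field, and $X$ the $G$-set of $\bK$. By Proposition \ref{prop:crit}, Theorem \ref{thm:core} applies. It shows that each $K_{j}$ contains a conjugate of some $K_{i}$ whose orbit lies in $X_{0}$. If $p$ is odd, this $K_{i}$ is Galois over $k$. For every $p$, the hypothesis therefore gives $i=j$. So $X=X_{0}$, and $N=\{1\}$ because $G$ acts faithfully on $X$. This is (iii).
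\end{proof}

\section{Proof of Theorem \ref{mth2}}\label{sect:pf2}

\begin{proof}[Proof of Theorem \ref{mth2}]
(i) $\Rightarrow$ (ii) holds for any torus, and (iii) $\Rightarrow$ (i) follows from Proposition \ref{prop:stab}, since $S$ and $S'$ are rational.

(ii) $\Rightarrow$ (iii): Write $G:=\Gal(L/k)$ as the product $\prod_{p}G_{p}$ of its Sylow subgroups, and let $X$ be the $G$-set of $\bK$. Restrict the sequence of Proposition \ref{prop:crit} to $G_{p}$. Theorem \ref{thm:core} then gives a $G_{p}$-subset $X_{p}\subset X$ and a normal subgroup $N_{p}$ of $G_{p}$. A subgroup of $G_{p}$ fixes a point of $X$ if and only if it fixes a point of $X_{p}$.

Let $G$ act on $X':=\prod_{p}X_{p}$ factor by factor. The pair $(\prod_{p}G_{p}/N_{p},X')$ is isomorphic to $(C_{m},C_{m})$, or to $(C_{m}\times D_{2^{\nu}},C_{m}\times \Pi_{2^{\nu}})$ with $m$ odd. So the algebra $\bK'$ corresponding to $X'$ is of cyclic or dihedral type, and its factors lie in $L$.

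A $p$-subgroup of $G$ lies in $G_{p}$, and acts trivially on $X_{q}$ for $q\neq p$. Hence it fixes a point of $X'$ if and only if it fixes a point of $X_{p}$, that is, if and only if it fixes a point of $X$. Proposition \ref{prop:same} now gives $I_{X}\oplus \Z[X']\cong I_{X'}\oplus \Z[X]$. In terms of tori,
\begin{equation*}
T_{\bK/k}\times \Res_{\bK'/k}\G_{m}\cong T_{\bK'/k}\times \Res_{\bK/k}\G_{m}. \qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{HKO26}
\bibitem[Bro85]{Bro85}
M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc.~Amer.~Math.~Soc.~\textbf{93} (1985), 401--408.
\bibitem[CR81]{CR81}
C.~W.~Curtis, I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, New York, 1981.
\bibitem[EM73]{EM73}
S.~Endo, T.~Miyata, \emph{Invariants of finite abelian groups}, J.~Math.~Soc.~Japan \textbf{25} (1973), 7--26.
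\bibitem[EM75]{EM75}
S.~Endo, T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math.~J.~\textbf{56} (1975), 85--104.
\bibitem[End01]{End01}
S.~Endo, \emph{On the rationality of algebraic tori of norm type}, J.~Algebra \textbf{235} (2001), 27--35.
\bibitem[End11]{End11}
S.~Endo, \emph{The rationality problem for norm one tori}, Nagoya Math.~J.~\textbf{202} (2011), 83--106.
\bibitem[FHY26]{FHY26}
M.~Florence, A.~Hoshi, A.~Yamasaki, \emph{Rationality problem for norm one tori of tensor products of \'etale algebras and Hasse norm principle}, preprint, arXiv:2605.17427, 2026.
\bibitem[HKO25]{HKO25}
S.~Hasegawa, K.~Kanai, Y.~Oki, \emph{The rationality problem for multinorm one tori}, preprint, arXiv:2504.04078, 2025.
\bibitem[HKO26]{HKO26}
S.~Hasegawa, K.~Kanai, Y.~Oki, \emph{The rationality problem for multinorm one tori, II}, preprint, arXiv:2604.02848, 2026.
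\bibitem[Lor05]{Lor05}
M.~Lorenz, \emph{Multiplicative invariant theory}, Encyclopaedia Math.~Sci.~135, Springer, 2005.
\bibitem[Sal84]{Sal84}
D.~J.~Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J.~Math.~\textbf{47} (1984), 165--215.
\end{thebibliography}

\end{document}
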